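\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Discrete rough maximal functions near $L^1$]{Discrete rough maximal functions near $L^1$\\ for all growth exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every non-integer $c>1$ and every $f\in L^1$ we prove that, at almost every point, the ergodic averages along $\lfloor n^c\rfloor$ converge as $N\to\infty$ outside a set on which $\sum 1/(N\log N)$ is finite. The logarithmic averages converge almost everywhere, and their maximal function is of weak type $(1,1)$. The same holds along $\lfloor h(n)\rfloor$ for a wide class of functions $h$. Curvature alone does not remove the exceptional scales. For $1<c<2$ the optimal Orlicz class for the family $h''(x)=x^{c-2+o(1)}$ is $L\log L$, and for every $c>1$ the weak type $(1,1)$ inequality fails for a Baire generic $h$ with $h''(x)\sim c(c-1)x^{c-2}$.
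\end{abstract}

\section{Introduction and statement of results}

A \emph{dynamical system} is a $\sigma$-finite measure space $(X,\mu)$ with an invertible measure preserving transformation $T$. Given integers $(a_n)_{n\in\N}$, put
\begin{align*}
A_Nf(x)=\frac1N\sum_{n=1}^Nf(T^{a_n}x),\qquad \mathcal Mf(x)=\sup_{N\in\N}|A_Nf(x)|.
\end{align*}
For the shift on $\Z$, the operator $\mathcal M$ is the discrete rough maximal function along $(a_n)$.

Rosenblatt and Wierdl \cite{RW} conjectured that the pointwise ergodic theorem fails on $L^1$ whenever $a_{n+1}-a_n\to\infty$. It does fail for the squares \cite{BM}, and for the higher powers and the primes \cite{L2}. Urban and Zienkiewicz \cite{UZ}, however, proved that $\mathcal M$ is of weak type $(1,1)$ for $a_n=\lfloor n^c\rfloor$ with $1<c<1.001$. Mirek \cite{M} reached $c<30/29$ for a family $\mathcal F_c$ of regularly varying functions, and Krause and Sun \cite{KS} reached $c<7/6$ for $\lfloor n^c\rfloor$. Sparser examples are either random \cite{L1,BCK} or built from finite fields \cite{C}. A recent account is given in \cite{DMW}. For $p>1$, by contrast, every non-integer exponent is allowed, see \cite{BKQW}.

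The paper \cite{M} asks which functions $h$ give a weak type $(1,1)$ inequality along $\lfloor h(n)\rfloor$. It also points out that its method has nothing to work with once $c>2$. Here we treat all exponents at once. We show that an $L^1$ theorem always holds after a thin set of scales is removed, and that neither Fourier decay nor curvature is enough to restore these scales.

\begin{defn}\label{def:G}
For non-integer $c>1$ let $K=\lceil c\rceil$, and let $\mathcal G_c$ be the family of real $h\in\mathcal C^K([1,\infty))$ with
\[
h^{(K)}(x)=x^{c-K+o(1)}\qquad\text{as }x\to\infty.
\]
A function is \emph{admissible with exponent $c$} in either of the following cases.
\begin{enumerate}
\item[(i)] It belongs to $\mathcal G_c$.
\item[(ii)] It is a real polynomial of degree $c\ge2$ with positive leading coefficient, and the ratio of two of its non-constant coefficients is irrational and not a Liouville number.
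\end{enumerate}
\end{defn}

Integration shows that $h^{(k)}(x)=x^{c-k+o(1)}$ for $0\le k\le K$ if $h\in\mathcal G_c$. The family $\mathcal G_c$ contains $x^c$ and $x^c\log^A(x+1)$, and it contains $\mathcal F_c$ when $1<c<2$. The polynomial $x^2+\sqrt2\,x$ is admissible.

We write $f^*$ for the limit in Birkhoff's theorem. Our first result is the following.

\begin{thm}\label{thm:pos}
Let $h$ be admissible and $a_n=\lfloor h(n)\rfloor$. In every dynamical system the following hold for every $f\in L^1(X,\mu)$.
\begin{enumerate}
\item[(i)] For almost every $x$ there is a set $\mathcal N_x\subseteq\{2,3,\dots\}$ such that
\[
\sum_{N\in\mathcal N_x}\frac1{N\log N}<\infty
\qquad\text{and}\qquad
\lim_{N\to\infty,\ N\notin\mathcal N_x}A_Nf(x)=f^*(x).
\]
\item[(ii)] The averages $L_Nf(x)=\frac1{\log N}\sum_{n\le N}\frac1nf(T^{a_n}x)$ converge to $f^*(x)$ almost everywhere, and
\[
\Big\|\sup_{N\ge2}|L_Nf|\Big\|_{L^{1,\infty}}\lesssim\|f\|_{L^1}.
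\]
\item[(iii)] If $\int|f|\log^+|f|\,d\mu<\infty$, then $A_Nf\to f^*$ almost everywhere.
\end{enumerate}
\end{thm}

On $L^2$, logarithmic averages along sparse Hardy field sequences were recently studied by Bergelson, Mondal and Son \cite{BMS}. The proof of Theorem \ref{thm:pos} rests on a classical truncation, related to the one used by LaVictoire \cite{L3} to extract $L^1$-good subsequences of averages. Part (iii) is what one expects from extrapolating the $L^p$ theory. We include it because it turns out to be sharp.

Call a system \emph{aperiodic} if $(X,\mu)$ is a standard probability space and the periodic points form a null set.

\begin{thm}\label{thm:sharp}
Let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\Phi(0)=0$ and $\Phi(t)=o(t\log t)$ as $t\to\infty$.
\begin{enumerate}
\item[(a)] For every $1<c<2$ there is a smooth convex $h\in\mathcal G_c$, with $h(x)\sim x^c$ and $h'(x)\sim cx^{c-1}$, which has the following property. For $a_n=\lfloor h(n)\rfloor$, every aperiodic system carries an integrable $f\ge0$ such that
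\begin{align}\label{eq:div}
\int\Phi(f)\,d\mu<\infty\qquad\text{and}\qquad\limsup_{N\to\infty}A_Nf=\infty\ \text{ almost everywhere.}
\end{align}
\item[(b)] For every non-integer $c>1$ there is a sequence $a_n=n^c+O(\log n)$, independent of $\Phi$, for which all conclusions of Theorem \ref{thm:pos} hold, while on the dyadic odometer:
\begin{enumerate}
\item[(b1)] some integrable $f\ge0$ satisfies \eqref{eq:div};
\item[(b2)] for every positive $\omega$ with $\omega(N)\to\infty$ there is an integrable $f\ge 0$ such that, for almost every $x$, the averages $A_Nf(x)$ are unbounded on the complement of any set $\mathcal N$ with $\sum_{N\in\mathcal N}\frac{\omega(N)}{N\log N}<\infty$.
\end{enumerate}
\end{enumerate}
\end{thm}

Thus $L\log L$ is the exact endpoint class for $\mathcal G_c$ in the whole range $1<c<2$. In the Euclidean setting, Zhou \cite{Z} showed that Fourier decay does not imply endpoint bounds for lacunary maximal operators.

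The function in (a) has $h''$ much smaller than $x^{c-2}$ on some intervals. One might hope that the $L^1$ theorem returns when $h''$ has the correct asymptotics. Our last result says that it typically does not, however close $c$ is to $1$. Let $\mathcal Y_c$ be the Banach space of real $g\in\mathcal C^2([1,\infty))$ with $g^{(i)}(x)=o(x^{c-i})$ for $i=0,1,2$, under the norm
\[
\|g\|=\max_{0\le i\le2}\ \sup_{x\ge1}x^{i-c}|g^{(i)}(x)|.
\]

\begin{thm}\label{thm:gen}
Let $c>1$. There is a dense $G_\delta$ set of $g\in\mathcal Y_c$ for which $a_n=\lfloor n^c+g(n)\rfloor$ has the following properties.
\begin{enumerate}
\item[(i)] The maximal function $\mathcal M$ on $\Z$ is not of weak type $(1,1)$.
\item[(ii)] Every aperiodic system carries an $f\ge0$ which lies in $L(\log\log L)^s$ for all $s<1$ and has $\limsup_NA_Nf=\infty$ almost everywhere.
\end{enumerate}
This set contains a smooth $g$ with $g'''(x)=O(x^{c-3})$.
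\end{thm}

If $g\in\mathcal C^4$ and $g^{(i)}(x)=o(x^{c-i})$ for all $i\le4$, then $x^c+g\in\mathcal F_c$ for $1<c<2$, and \cite{M} gives the weak type $(1,1)$ for $c<30/29$. So the conditions on higher derivatives in \cite{M} cannot be dropped. With control of two derivatives only, the failure predicted by Rosenblatt and Wierdl is the generic behaviour.

The obstruction behind Theorem \ref{thm:gen} is multiplicative. Any function with $h',h''>0$ can be matched to second order by a logarithm. A logarithm turns the many ways of factoring an integer into many ways of writing a point as a sum. This is in the spirit of the multiplication table problem of Erd\H{o}s \cite{E} and of Marstrand's counterexample \cite{Mar} to Khinchin's conjecture.

We do not decide whether $\mathcal M$ itself is of weak type $(1,1)$ along $\lfloor n^c\rfloor$ for $c\ge7/6$. Theorem \ref{thm:pos} confines a possible divergence to a thin set of scales. Theorem \ref{thm:gen} shows that a positive answer needs more about $x^c$ than the asymptotics of its first two derivatives.

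We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t\in\R$ to $\Z$. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $h$ and $c$, and $A\simeq B$ means $A\lesssim B\lesssim A$.

Section \ref{sec:exp} contains the exponential sum estimates. In Section \ref{sec:approx} we use them to compare $A_N$ with Birkhoff averages, and Theorem \ref{thm:pos} is proved in Section \ref{sec:pos}. Section \ref{sec:transf} passes from finite configurations in $\Z$ to divergence. Theorems \ref{thm:sharp} and \ref{thm:gen} are proved in the last two sections.

\section{Estimates for exponential sums}\label{sec:exp}

We use two classical results. The first is \cite[Theorem 5.13]{T}.

\begin{lem}[Van der Corput]\label{lem:vdc}
Let $k\ge2$ and let $I$ be an interval of length at most $P$, where $P\ge1$. If $F\in\mathcal C^k(I)$ is real and $\lambda\le|F^{(k)}|\le r\lambda$ on $I$, then
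\[
\Big|\sum_{n\in I}e(F(n))\Big|\lesssim_k 1+rP\lambda^{1/(2^k-2)}+P^{1-2^{2-k}}\lambda^{-1/(2^k-2)}.
\]
\end{lem}

The second follows from \cite[Proposition 4.3]{GT}, on writing a sum over $I$ as a difference of two initial sums.

\begin{lem}[Weyl]\label{lem:weyl}
For every $k$ there is $C$ with the following property. Let $I\subseteq[P,2P]$ be an interval and $0<\rho<1/2$. If $|\sum_{n\in I}e(\sum_{l\le k}\gamma_ln^l)|\ge\rho P$, then there is an integer $1\le q\le\rho^{-C}$ with $\|q\gamma_l\|\le\rho^{-C}P^{-l}$ for $1\le l\le k$.
\end{lem}

\begin{lem}\label{lem:W}
Let $h$ be admissible with exponent $c$. There is $0<\delta\le1/2$ such that for every $P\ge1$ and every interval $I\subseteq[P,2P]$,
\begin{align}\label{eq:W}
\Big|\sum_{n\in I}e(\xi h(n))\Big|\lesssim P^{1-\delta}\qquad\text{whenever }\ P^{1/2-c}\le|\xi|\le P^{\delta}.
\end{align}
\end{lem}

\begin{proof}
We may assume that $P$ is large. Let first $h\in\mathcal G_c$ and put $\delta_0=(K-c)/2<1/2$. For $P^{1/2-c}\le|\xi|\le P^{\delta_0}$, let $k\ge2$ be the least integer with $|\xi|P^{c-k}\le P^{-\delta_0}$. Then $k\le K$.

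We also have $|\xi|P^{c-k}\ge P^{-3/2}$. For $k>2$ this follows from minimality, and for $k=2$ from the lower bound on $|\xi|$. So Lemma \ref{lem:vdc} applies with $r=P^{o(1)}$ and $P^{-3/2-o(1)}\le\lambda\le P^{-\delta_0+o(1)}$. Since $\frac{3}{2(2^k-2)}<2^{2-k}$ for $k\ge2$, it saves a fixed power of $P$.

Now let $h(x)=\sum_{l\le c}\alpha_lx^l$, and let $\alpha_i/\alpha_j$ be the ratio from Definition \ref{def:G}. For some $A$ we have
\begin{align}\label{eq:dioph}
|u\alpha_j-v\alpha_i|\gtrsim(|u|+|v|)^{-A}\qquad\text{for }(u,v)\in\Z^2\setminus\{0\}.
\end{align}
Suppose that $|\xi|\le P^\delta$ and that the sum exceeds $P^{1-\delta}$. By Lemma \ref{lem:weyl} there are $q\le P^{C\delta}$ and integers $u_l$ with $|q\xi\alpha_l-u_l|\le P^{C\delta-l}$ for $1\le l\le c$. Then $|u_l|\lesssim P^{(C+1)\delta}$ and $|u_i\alpha_j-u_j\alpha_i|\lesssim P^{C\delta-1}$.

If $\delta$ is small, \eqref{eq:dioph} forces $u_i=u_j=0$. Hence $|q\xi|\lesssim P^{C\delta-1}$, and so $u_c=0$. This gives $|\xi|\lesssim P^{C\delta-c}$, which is less than $P^{1/2-c}$.
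\end{proof}

Next we insert the integer part. The parameter $J$ is needed only in Section \ref{sec:sharp}.

\begin{lem}\label{lem:floor}
Let $h$ and $\delta$ be as in Lemma \ref{lem:W}, and let $J\ge1$. For every interval $I\subseteq[P,2P]$,
\[
\Big|\sum_{n\in I}e\big(\theta\lfloor h(n)/J\rfloor\big)\Big|\lesssim P^{1-\delta/4}\qquad\text{whenever }\ \|\theta\|\ge JP^{1/2-c}.
\]
The implied constant does not depend on $J$.
\end{lem}

\begin{proof}
Assume that $|\theta|\le1/2$ and that $P$ is large, and put $R=\lceil P^{\delta/2}\rceil$. Write $e(\theta\lfloor y\rfloor)=e(\theta y)\gamma(y)$ with $\gamma(y)=e(-\theta\{y\})$. Let $\gamma_R$ be the Fej\'er mean of $\gamma$ of order $R$. The function $\gamma$ is Lipschitz between consecutive integers, and the Fej\'er kernel has mass $O(R^{-1/2})$ outside $[-R^{-1/2},R^{-1/2}]$. Hence
\begin{align}\label{eq:fejer}
|\gamma(y)-\gamma_R(y)|\lesssim R^{-1/2}+\one_{\{\|y\|\le2R^{-1/2}\}}.
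\end{align}

For integers $|m|\le R$, the numbers $(\theta+m)/J$ lie in the range of \eqref{eq:W}, and so do the numbers $m/J$ with $m\ne0$. The Fourier coefficients of $\gamma_R$ are bounded by $1$, so $\gamma_R$ contributes $O(RP^{1-\delta})$ to the sum.

By the Erd\H{o}s--Tur\'an inequality and \eqref{eq:W}, the number of $n\in I$ with $\|h(n)/J\|\le2R^{-1/2}$ is $O(PR^{-1/2})$. The error \eqref{eq:fejer} therefore contributes $O(P^{1-\delta/4})$.
\end{proof}

\section{Approximation by Birkhoff averages}\label{sec:approx}

\begin{defn}\label{def:reg}
A sequence of integers $(a_n)$ is \emph{regular} if $a_n=h(n)+O(\log(n+1))$ for an admissible $h$ with exponent $c$, and there is $\delta'>0$ such that for all $P=2^j$ and all intervals $I\subseteq[P,2P)$,
\begin{align}\label{eq:D}
\Big|\sum_{n\in I}e(\theta a_n)\Big|\lesssim P^{1-\delta'}\qquad\text{whenever }\ \|\theta\|\ge P^{2/3-c}.
\end{align}
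\end{defn}

By Lemma \ref{lem:floor} with $J=1$, the sequence $\lfloor h(n)\rfloor$ is regular for every admissible $h$. We write $\mathcal M_0f=\sup_{m\ge 1}\frac1m\sum_{0\le i<m}|f|\circ T^i$ for the Birkhoff maximal function, which is of weak type $(1,1)$.

\begin{lem}\label{lem:approx}
Let $(a_n)$ be regular. There are $0<\eta<1/2$ and linear operators $B_N$ such that, in every dynamical system:
\begin{enumerate}
\item[(i)] $|B_Nf|\le\mathcal M_0f$, and $B_Nf\to f^*$ almost everywhere, for $f\in L^1$;
\item[(ii)] $\|(A_N-B_N)f\|_{L^2}\lesssim N^{-\eta}\|f\|_{L^2}$ for $f\in L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $h$ is eventually increasing and convex. Choose a strictly increasing convex $\tilde h$ on $[0,\infty)$ with $\tilde h(0)=0$ such that $\tilde h-h$ is eventually constant. Its inverse $\varphi$ is concave, and $\varphi(y)=y^{1/c+o(1)}$. Put
\[
w_N(m)=\frac1N\big|\{t\in[0,N]:\lfloor\tilde h(t)\rfloor=m\}\big|,\qquad B_Nf=\sum_{m\ge0}w_N(m)\,f\circ T^m.
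\]
The weights have sum $1$. They are non-increasing in $m$, because $\min\{\varphi,N\}$ is concave, and $w_N(0)\le\varphi(1)/N$. By summation by parts, $B_Nf$ is a convex combination of Birkhoff averages in which the coefficient of any fixed average tends to zero. This gives (i).

By the spectral theorem, (ii) follows once we show that for $|\theta|\le1/2$,
\begin{align}\label{eq:mult}
\frac1N\sum_{n\le N}e(\theta a_n)-\sum_{m\ge0}w_N(m)e(\theta m)=O(N^{-\eta}).
\end{align}
The second sum equals $\frac1N\int_0^Ne(\theta\lfloor\tilde h(t)\rfloor)\,dt$. For $n-1\le t\le n\le N$ we have $|a_n-\lfloor\tilde h(t)\rfloor|\le N^{c-1+o(1)}$. So if $|\theta|\le N^{3/4-c}$, the left side of \eqref{eq:mult} is at most $N^{-1/4+o(1)}$ in modulus.

If $|\theta|>N^{3/4-c}$, both sums are small. Let $m_0=\lceil1/|\theta|\rceil$. The terms with $m<m_0$ have total weight at most $\varphi(m_0)/N$, and so $w_N(m_0)\le\varphi(m_0)/(Nm_0)$. Summing by parts over $m\ge m_0$, we get
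\[
\Big|\sum_mw_N(m)e(\theta m)\Big|\lesssim\frac{\varphi(m_0)}N\le N^{-3/(4c)+o(1)}.
\]
For the first sum, split $[1,N]$ into dyadic blocks $[P,2P)$. The blocks with $P<N^{1-1/(12c)}$ are estimated trivially. For the others $P^{2/3-c}\le N^{3/4-c}$, so \eqref{eq:D} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:pos}}\label{sec:pos}

We prove the theorem for every regular sequence. The key observation is that a value of $f$ of size $2^s$ is harmless at the scale $N\simeq2^j$ unless $j\simeq s$, and these $j$ carry a bounded part of $\sum1/j$.

Let $\sigma=\eta/2$, with $\eta$ from Lemma \ref{lem:approx}. For $j\ge1$ write $f=f_j^{1}+f_j^{2}+f_j^{3}$, where
\[
f_j^{1}=f\one_{\{|f|\le2^{\sigma j}\}},\qquad f_j^{2}=f\one_{\{2^{\sigma j}<|f|\le2^j\}},\qquad f_j^{3}=f\one_{\{|f|>2^j\}}.
\]
Below, $N$ ranges over $[2^j,2^{j+1})$.

\subsection*{Step 1. Large values}
Let $Z_j=\{x:A_{2^{j+1}}|f_j^3|(x)>0\}$. Outside $Z_j$ we have $A_Nf_j^3=0$, and
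\begin{align}\label{eq:Z}
\sum_{j\ge1}\mu(Z_j)\le\sum_{j\ge1}2^{j+1}\mu(\{|f|>2^j\})\lesssim\|f\|_{L^1}.
\end{align}

\subsection*{Step 2. Small values}
Choose a set $\mathcal D_j$ of $O(2^{2\sigma j})$ integers in $[2^j,2^{j+1})$ such that every $N$ lies within $2^{(1-2\sigma)j}$ of some $N'\in\mathcal D_j$. Then $|A_Nf_j^1-A_{N'}f_j^1|\le2^{1-\sigma j}$. Put
\[
S_j=\max_{N'\in\mathcal D_j}|(A_{N'}-B_{N'})f_j^1|.
\]
Since $\|f_j^1\|_{L^2}^2\le2^{\sigma j}\|f\|_{L^1}$, Lemma \ref{lem:approx} gives
\begin{align}\label{eq:S}
\sum_{j\ge1}\|S_j\|_{L^2}^2\lesssim\sum_{j\ge1}2^{(3\sigma-2\eta)j}\|f\|_{L^1}\lesssim\|f\|_{L^1}.
\end{align}

\subsection*{Step 3. Intermediate values}
Let $R_j=2A_{2^{j+1}}|f_j^2|$, so that $|A_Nf_j^2|\le R_j$. If $|f(x)|=2^s$, then $f_j^2(x)\ne0$ only for $s\le j<s/\sigma$. Hence
\begin{align}\label{eq:R}
\sum_{j\ge1}\frac{\|R_j\|_{L^1}}j\lesssim\|f\|_{L^1},\qquad\sum_{j\ge1}\|R_j\|_{L^1}\lesssim\int|f|\log^+|f|\,d\mu.
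\end{align}

\subsection*{Step 4. Conclusion}
Outside $Z_j$ the three steps give
\begin{align}\label{eq:key}
|A_Nf-B_{N'}f_j^1|\le R_j+S_j+2^{1-\sigma j}.
\end{align}
Moreover $|B_{N'}(f-f_j^1)|\le\mathcal M_0(f-f_j^1)$. The right side decreases in $j$, and it tends to zero almost everywhere by the weak type of $\mathcal M_0$. By \eqref{eq:Z}, \eqref{eq:S} and Lemma \ref{lem:approx}(i), for almost every $x$,
\begin{align}\label{eq:Delta}
\Delta_j(x):=\max_{2^j\le N<2^{j+1}}|A_Nf(x)-f^*(x)|\le R_j(x)+o(1)\qquad\text{as }j\to\infty.
\end{align}
Part (iii) follows from the second inequality in \eqref{eq:R}.

By the first inequality in \eqref{eq:R}, we have $\sum_jR_j(x)/j<\infty$ for almost every $x$. For such $x$ choose positive $\e_j\to0$ with $\sum_jR_j(x)/(j\e_j)<\infty$. Let $\mathcal N_x$ be the union of the blocks $[2^j,2^{j+1})$ for which $R_j(x)>\e_j$. Each block contributes $O(1/j)$ to $\sum1/(N\log N)$, and (i) follows.

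For (ii), summation by parts gives
\begin{align}\label{eq:abel}
\log N\cdot L_Nf=A_Nf+\sum_{n<N}\frac{A_nf}{n+1}.
\end{align}
With $J=\lfloor\log_2N\rfloor$ we get $|L_Nf-f^*|\lesssim J^{-1}\big(|A_1f|+|f^*|+\sum_{j\le J}\Delta_j\big)$. This tends to zero by \eqref{eq:Delta} and Kronecker's lemma.

Finally, \eqref{eq:key} and \eqref{eq:abel} show that outside $\bigcup_jZ_j$,
\[
\sup_{N\ge2}|L_Nf|\lesssim1+|A_1f|+\mathcal M_0f+\sup_jS_j+\sum_{j\ge1}\frac{R_j}j.
\]
By \eqref{eq:Z}, \eqref{eq:S} and \eqref{eq:R}, the left side is bounded by a constant outside a set of measure $O(\|f\|_{L^1})$. The weak type inequality follows by homogeneity.\qed

\section{From finite configurations to divergence}\label{sec:transf}

The following is a form of the transference principles of Conze \cite{Con} and Sawyer \cite{S}. On $\Z$ we have $A_N\one_E(x)=\frac1N\#\{n\le N:x+a_n\in E\}$.

\begin{lem}\label{lem:transf}
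Suppose that for every $k\ge k_0$ there are finite sets $E_k,F_k\subseteq\Z$ and a number $H_k\ge1$ with $|F_k|\ge k$ and $\mathcal M\one_{E_k}\ge1/H_k$ on $F_k$. Assume that $\sum_kk^2H_k|E_k|/|F_k|<\infty$. Then every aperiodic system carries an integrable $f\ge0$ with $\limsup_NA_Nf=\infty$ almost everywhere and
\begin{align}\label{eq:transf}
\int\Phi(f)\,d\mu\le3\sum_{k\ge k_0}k\,\Phi(kH_k)\frac{|E_k|}{|F_k|}
\end{align}
for every non-decreasing $\Phi$ with $\Phi(0)=0$.
\end{lem}

\begin{proof}
Fix $k$ and drop it from the notation for $E$, $F$ and $H$. By Rokhlin's lemma there is a tower such that the levels at distance greater than $\max_{x\in F}|x|$ from both ends cover measure at least $1-e^{-k}$. Select each level of the tower independently with probability $k/|F|$. Let $Y$ be the union of the selected levels, and put
\[
\mathcal E=\bigcup_{x\in E}T^xY,\qquad\mathcal F=\bigcup_{x\in F}T^xY.
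\]
Then $\mathcal M\one_{\mathcal E}\ge1/H$ on $\mathcal F$, and the expectation of $\mu(\mathcal E)$ is at most $k|E|/|F|$.

If $z$ lies on one of the inner levels, the points $T^{-x}z$ with $x\in F$ lie on distinct levels. So $z\notin\mathcal F$ with probability at most $e^{-k}$, and the expectation of $\mu(X\setminus\mathcal F)$ is at most $2e^{-k}$. By Markov's inequality, some selection gives sets $\mathcal E_k,\mathcal F_k$ with
\[
\mu(\mathcal E_k)\le3k|E_k|/|F_k|,\qquad\mu(X\setminus\mathcal F_k)\le6e^{-k}.
\]

Let $f=\sup_kkH_k\one_{\mathcal E_k}$. Almost every point lies in only finitely many $\mathcal E_k$, so \eqref{eq:transf} holds and $f$ is integrable. Almost every point lies in all but finitely many $\mathcal F_k$, and $\mathcal Mf\ge k$ on $\mathcal F_k$. As each $A_Nf$ is finite almost everywhere, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

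Replacing $\Phi(t)$ by $\Phi(t)+t$, we may assume that $\Phi(t)\ge t$.

\subsection{Part (a)}
We make $h$ almost linear at $M$ consecutive dyadic scales. The slopes are chosen so that one thickened progression serves all these scales.

Let $0<\gamma<(c-1)/100$ and let $M$ be large in terms of $\gamma$. Put
\[
d=2^{\lceil M/\gamma\rceil},\qquad s=d^{c-1},\qquad L=2^{3M},\qquad W=\frac s{10L}.
\]
Then $W\ge4$ and $L\le\gamma d$. For $1\le i\le M$ let $d_i=2^id$ and $u_i=2^{-i}L$, and let $v_i$ be an odd integer nearest to $2^{-(c-1)i}u_i/c$. Since $1<c<2$, we have $2^M\lesssim v_i\le u_i$. Therefore
\[
s_i:=su_i/v_i=cd_i^{c-1}(1+O(2^{-M})).
\]
On $I_i=[(1-\gamma)d_i,(1+\gamma)d_i]$ we prescribe
\begin{align}\label{eq:slope}
h'(x)=s_i+2^{-8M}d_i^{c-2}(x-d_i).
\end{align}

Outside the intervals $[(1-2\gamma)d_i,(1+2\gamma)d_i]$ we put $h'(x)=cx^{c-1}$. Across each remaining gap, which has length $\gamma d_i$, the function $h'$ must increase by an amount $\simeq\gamma d_i^{c-1}$. So we can interpolate smoothly in such a way that on $[d,2^{M+1}d]$,
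\begin{align}\label{eq:block}
x^{c-2-8\gamma}\lesssim h''(x)\lesssim x^{c-2},\qquad h'(x)=cx^{c-1}(1+O(\gamma)).
\end{align}
Here we used $2^{8M}\le d^{8\gamma}$. By \eqref{eq:slope}, $|h'-s_i|\le2^{-7M}s$ on $I_i$. Hence
\begin{align}\label{eq:lin}
|h(n')-h(n)-s_i(n'-n)|\le W/4\qquad\text{for }n,n'\in I_i\text{ with }|n'-n|\le3L.
\end{align}

Let $E$ be the set of integers within distance $W$ of $\{ks:0\le k<L\}$, so that $|E|\le3LW$. Call \emph{centres} the numbers $ks-h(n)$ with
\[
1\le i\le M,\qquad n\in[(1-\gamma)d_i,d_i]\cap\Z,\qquad0\le k<u_i.
\]
Let $F$ be the set of integers within distance $W/2$ of a centre.

\emph{The maximal function is large on $F$.} Let $x\in F$ belong to the centre $ks-h(n)$ at scale $i$. For $0\le m<2^i$ put $n'=n+mv_i$. Then $n'\in I_i$, because $mv_i\le L\le\gamma d$. By \eqref{eq:lin},
\[
|x+\lfloor h(n')\rfloor-(k+mu_i)s|\le W/2+W/4+1\le W.
\]
Since $k+mu_i<L$, we get $x+\lfloor h(n')\rfloor\in E$. Thus $A_{2d_i}\one_E(x)\ge2^i/(2d_i)=1/(2d)$.

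\emph{The centres are more than $W$ apart.} Centres at different scales differ by $\gtrsim ds$, since $Ls$ is much smaller than $ds$. Consider distinct pairs $(k,n)$ and $(k',n')$ at the same scale $i$.

If $|n-n'|\ge3v_i$, then $|h(n)-h(n')|\ge2v_is_i=2u_is$, so the centres differ by at least $s$. If $|n-n'|<3v_i$, then by \eqref{eq:lin} their difference is within $W/4$ of
\[
\frac s{v_i}\big((k-k')v_i-(n-n')u_i\big).
\]
The integer in brackets is nonzero, because $u_i$ and $v_i$ are coprime and $|k-k'|<u_i$. So this quantity has modulus at least $s/L=10W$.

It follows that
\begin{align}\label{eq:Fa}
|F|\gtrsim\sum_{i=1}^M\gamma d_iu_iW=\gamma MdLW\gtrsim\gamma Md\,|E|.
\end{align}

We carry out this construction for each large $k$, with $\gamma=1/k$. We take $M=M_k$ so large that the intervals $[d,2^{M+1}d]$ are disjoint and
\[
\frac{k\,\Phi(2kd)}{\gamma Md}\le2^{-k}.
\]
This is possible because $\log d\simeq M/\gamma$ and $\Phi(t)=o(t\log t)$. Elsewhere let $h'(x)=cx^{c-1}$, and let $h(1)=1$.

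By \eqref{eq:block}, $h$ is a smooth convex member of $\mathcal G_c$ with $h'(x)\sim cx^{c-1}$, and so $h(x)\sim x^c$. Part (a) now follows from \eqref{eq:Fa} and Lemma \ref{lem:transf} with $H_k=2d$.\qed

\subsection{Part (b)}
Here we move $\lfloor n^c\rfloor$ slightly, so that different dyadic scales occupy disjoint sets of residues to a common modulus.

Let $\delta$ be given by Lemma \ref{lem:W} for $h(x)=x^c$, and put $\sigma=\delta/16$. For each large power of two $J$ let $Q=2^{\lceil\sigma J\rceil}$. Choose a $Q$-periodic map $\xi:\Z\to\{0,\dots,J-1\}$ such that for all $0\le t<J$ and all $v\in\Z$,
\begin{align}\label{eq:xi}
\Big|\frac1Q\sum_{b=0}^{Q-1}\Big(\one_{\{\xi(b)=t\}}-\frac1J\Big)e(-vb/Q)\Big|\le Q^{-1/3}.
\end{align}
A uniformly random map has this property with positive probability. Indeed, by Hoeffding's inequality each of the $JQ$ conditions fails with probability at most $4\exp(-Q^{1/3}/4)$.

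For $J\le j<2J$ and $2^j\le n<2^{j+1}$ define
\[
b_n=\lfloor n^c/J\rfloor,\qquad a_n=Jb_n+\big((\xi(b_n)+j)\bmod J\big),
\]
with residues taken in $\{0,\dots,J-1\}$. For the finitely many remaining $n$ let $a_n=\lfloor n^c\rfloor$. Then $a_n=n^c+O(\log n)$. With $P=2^j$ we have $P^{\sigma/2}\le Q\le2P^\sigma$.

\emph{The sequence is regular.} We have $e(\theta a_n)=e(J\theta b_n)G(b_n)$, where
\[
G(b)=e\big(\theta((\xi(b)+j)\bmod J)\big)=\sum_{v=0}^{Q-1}G_v\,e(vb/Q).
\]
Here $|G_v|\le1$. By \eqref{eq:xi},
\[
G_0=\frac1J\sum_{t=0}^{J-1}e(\theta t)+O(JQ^{-1/3}),\qquad G_v=O(JQ^{-1/3})\quad\text{for }v\ne0.
\]
For an interval $I\subseteq[P,2P)$,
\[
\sum_{n\in I}e(\theta a_n)=\sum_{v=0}^{Q-1}G_v\sum_{n\in I}e\big((J\theta+v/Q)b_n\big).
\]
Put $\tau=JP^{1/2-c}$. By Lemma \ref{lem:floor}, the terms with $\|J\theta+v/Q\|\ge\tau$ contribute $O(QP^{1-\delta/4})=O(P^{1-\delta/8})$.

Since $2\tau<1/Q$, at most one other $v$ remains. If $v\ne0$, it contributes $O(PJQ^{-1/3})$. If $v=0$ and $\|\theta\|\ge P^{2/3-c}$, then
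\[
\Big|\frac1J\sum_{t=0}^{J-1}e(\theta t)\Big|\lesssim\frac{\|J\theta\|}{J\|\theta\|}\le P^{-1/6}.
\]
This proves \eqref{eq:D}. By Section \ref{sec:pos}, all conclusions of Theorem \ref{thm:pos} hold for $(a_n)$.

\emph{Lower bounds.} Lemma \ref{lem:floor} with $\theta=v/Q$ shows that for every $b$,
\begin{align}\label{eq:equi}
\#\{n\in[P,2P):b_n\equiv b\bmod Q\}=P/Q+O(P^{1-\delta/4})\ge P/(2Q).
\end{align}
Let $X$ be the group of $2$-adic integers, with Haar measure and $Tx=x+1$. The modulus $JQ$ is a power of two. For an integer $1\le t\le J$ put
\[
E_{J,t}=\{x\in X:(x\bmod JQ)\in[0,t)\},\qquad\mu(E_{J,t})=\frac t{JQ}.
\]
We claim that for every $x\in X$ there are at least $t/2$ values $j\in[J,2J)$ with
\begin{align}\label{eq:low}
A_N\one_{E_{J,t}}(x)\ge\frac1{8Q}\qquad\text{for all }2^{j+1}\le N<2^{j+2}.
\end{align}

Indeed, $x+a_n\in E_{J,t}$ means that $a_n$ lies in one of $t$ consecutive residue classes modulo $JQ$. Write these classes as $Jb+u$ with $0\le u<J$. At most two values of $b$ modulo $Q$ occur, so one of them comes with at least $t/2$ distinct values of $u$.

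For each such $u$ take $j\in[J,2J)$ with $j\equiv u-\xi(b)\bmod J$. Every $n\in[2^j,2^{j+1})$ with $b_n\equiv b\bmod Q$ then satisfies $a_n\equiv Jb+u\bmod JQ$. So \eqref{eq:low} follows from \eqref{eq:equi}.

Now let $f=\sup_k8kQ_k\one_{E_{J_k,t_k}}$, where $J_k$ is a rapidly increasing sequence of powers of two and $Q_k$ belongs to $J_k$.

For (b1) take $t_k=1$. Since $\log Q_k\simeq J_k$, we can arrange that $\Phi(8kQ_k)/(J_kQ_k)\le2^{-k}$. Then $\int\Phi(f)\,d\mu<\infty$, and \eqref{eq:low} gives $\limsup_NA_Nf=\infty$.

For (b2) take $J_k\ge k^3$ so large that $\omega(N)\ge k^3$ for $N\ge2^{J_k}$, and let $t_k=\lceil J_k/k^3\rceil$. Then $\int f\,d\mu\le\sum_k16/k^2$. For every $x$ and $k$, the integers $N\ge2^{J_k}$ supplied by \eqref{eq:low} satisfy $A_Nf(x)\ge k$. They contribute $\gtrsim k^3t_k/J_k\ge1$ to $\sum\omega(N)/(N\log N)$. So for large $k$ they cannot all lie in $\mathcal N$.\qed

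\section{Proof of Theorem \ref{thm:gen}}\label{sec:gen}

The theorem will follow from a construction on one block of scales.

\begin{prop}\label{prop:log}
Let $c>1$ and let $M$ be a sufficiently large integer. Put $\e=1/\log M$ and $d=2^{2^{5M}}$. There are a smooth function $g_M$ supported in $[d,2^{M+1}d]$ and nonempty finite sets $E,F\subseteq\Z$ with the following properties.
\begin{enumerate}
\item[(i)] $|g_M^{(k)}(x)|\lesssim\e^{3-k}x^{c-k}$ for $0\le k\le3$.
\item[(ii)] $|F|\gtrsim\e Md\,|E|$.
\item[(iii)] If $|g-g_M|\le1$ on $[d,2^{M+1}d]$ and $a_n=\lfloor n^c+g(n)\rfloor$, then $\mathcal M\one_E\ge1/d$ on $F$.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout the proof $1\le i\le M$, and $o(1)$ refers to $M\to\infty$.

\emph{Step 1. Inserting logarithms.} Let $d_i=2^id$ and $Y_i=\lceil d_i/(c-1)\rceil$. For parameters
\begin{align}\label{eq:par}
\alpha_i\in d_i^c\,[1,1+\e^3],\qquad\beta_i\in\frac c{c-1}\,d_i^c\,[1,1+\e^3],
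\end{align}
to be chosen in Step 4, put
\[
\ell_i(x)=\alpha_i-\beta_i\log\frac{Y_i+d_i-x}{Y_i}.
\]
At $x=d_i$ the derivatives of $\ell_i$ of orders $0,1,2$ are $\alpha_i$, $\beta_i/Y_i$ and $\beta_i/Y_i^2$. They agree with those of $x^c$ up to a factor $1+O(\e^3)$. For $|x-d_i|\le2\e d_i$ the third derivatives of both functions are $O(d_i^{c-3})$. By Taylor's formula, on this interval,
\[
|(\ell_i(x)-x^c)^{(k)}|\lesssim\e^{3-k}d_i^{c-k}\qquad\text{for }0\le k\le3.
\]
Fix a smooth $\chi$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Define
\[
g_M(x)=\sum_{i=1}^M\chi\Big(\frac{x-d_i}{\e d_i}\Big)\big(\ell_i(x)-x^c\big).
\]
Then (i) holds, and $x^c+g_M(x)=\ell_i(x)$ for $|x-d_i|\le\e d_i$. We put $\kappa=\frac\e2\min\{1,c-1\}$, so that $\kappa Y_i\le\e d_i$.

\emph{Step 2. Blocks of primes.} Let $y=8^M$, let $\mathcal P$ be the set of primes in $(y,y^{3/2}]$, and let $\Pi$ be their product. By the estimates of Mertens and Chebyshev,
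\begin{align}\label{eq:primes}
\sum_{p\in\mathcal P}\frac1p=\log\frac32+o(1)\in\Big[\frac13,\frac12\Big],\qquad\Pi^{M+1}\le4^{(M+1)y^{3/2}}=d^{o(1)}.
\end{align}

For each $i$, list $\mathcal P$ in increasing order and cut it into consecutive blocks of $2^{i+1}$ primes. Discard the last incomplete block, and every block $G$ with $\max G>(1+\kappa/3)\min G$. Let $\mathcal B_i$ be the family of remaining blocks, and write $z_G=\min G$.

For any $z$, at most $O(1/\kappa)$ discarded blocks begin in $[z,2z)$. So the discarded primes contribute $O(2^M/(\kappa y))=o(1)$ to the sum in \eqref{eq:primes}. Hence
\begin{align}\label{eq:zG}
\sum_{G\in\mathcal B_i}\frac1{z_G}\simeq2^{-i}.
\end{align}

We now define three sets of integers.
\begin{itemize}
\item $\mathcal U_i$ consists of the squarefree products formed by taking exactly $2^i$ primes from each block of $\mathcal B_i$.
\item For $G\in\mathcal B_i$, the set $\mathcal W_{i,G}$ is defined in the same way, except that $2^i+1$ primes are taken from $G$.
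\item $\mathcal R_{i,G}$ consists of the integers in $[Y_i/z_G,(1+\kappa/3)Y_i/z_G]$ with no prime factor in $\mathcal P$.
\end{itemize}
We have $|\mathcal W_{i,G}|=\frac{2^i}{2^i+1}|\mathcal U_i|$. The interval defining $\mathcal R_{i,G}$ has length $d^{1+o(1)}$. By \eqref{eq:primes} and the union bound, at least a third of its integers belong to $\mathcal R_{i,G}$, so $|\mathcal R_{i,G}|\simeq\kappa Y_i/z_G$. Also
\begin{align}\label{eq:pr}
Y_i\le pr\le(1+\kappa)Y_i\qquad\text{for }p\in G,\ r\in\mathcal R_{i,G}.
\end{align}

\emph{Step 3. The sets $E$ and $F$.} Let $V=\prod_l|\mathcal U_l|$, so that $V\le\Pi^M$. Let $E$ be the set of integers within distance $3$ of
\[
E_0=\Big\{\sum_{l=1}^M\beta_l\log U_l:\ U_l\in\mathcal U_l\Big\}.
\]
Then $|E|\le7V$.

Let $\Lambda$ be the set of labels $\lambda=(i,G,W,r,(U_l)_{l\ne i})$ with $G\in\mathcal B_i$, $W\in\mathcal W_{i,G}$, $r\in\mathcal R_{i,G}$ and $U_l\in\mathcal U_l$. By \eqref{eq:zG},
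\begin{align}\label{eq:Lambda}
|\Lambda|\simeq V\sum_{i=1}^M\kappa Y_i2^{-i}\simeq\e MdV.
\end{align}
Put
\[
t(\lambda)=\sum_{l\ne i}\beta_l\log U_l+\beta_i\log\frac{Wr}{Y_i}-\alpha_i,\qquad F=\{\lfloor t(\lambda)\rfloor:\lambda\in\Lambda\}.
\]

Fix $\lambda\in\Lambda$. For each of the $2^i+1$ primes $p\in G$ that divide $W$, let $n=Y_i+d_i-pr$. These integers are distinct, and they lie in $[(1-\e)d_i,d_i]$ by \eqref{eq:pr}. Since $W/p\in\mathcal U_i$,
\[
t(\lambda)+\ell_i(n)=\sum_{l\ne i}\beta_l\log U_l+\beta_i\log\frac Wp\in E_0.
\]
Under the hypothesis of (iii) we have $|n^c+g(n)-\ell_i(n)|\le1$, so $\lfloor t(\lambda)\rfloor+a_n\in E$. Therefore
\[
A_{d_i}\one_E(\lfloor t(\lambda)\rfloor)\ge2^i/d_i=1/d.
\]
This proves (iii) for every choice of the parameters.

\emph{Step 4. Separation.} Choose the parameters independently and uniformly in the intervals \eqref{eq:par}, which have length at least $\e^3d^c$. For $\lambda\ne\lambda'$ we bound the probability that $|t(\lambda)-t(\lambda')|<1$. There are three cases.

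If $i\ne i'$, the difference depends on $\alpha_i$ with coefficient $-1$. So the probability is $O(\e^{-3}d^{-c})$.

If $i=i'$ and $U_l\ne U_l'$ for some $l\ne i$, the difference depends on $\beta_l$ with coefficient $\log(U_l/U_l')$. This has modulus at least $1/\Pi$, so the probability is $O(\Pi\e^{-3}d^{-c})$.

In the remaining case $(G,W,r)\ne(G',W',r')$. The integer $Wr$ determines $W$, as the part made of primes from $\mathcal P$, and $W$ determines $G$. So $Wr$ and $W'r'$ are distinct positive integers not exceeding $2\Pi Y_i$. Hence
\[
|t(\lambda)-t(\lambda')|\ge\frac{\beta_i}{2\Pi Y_i}\ge d^{c-1-o(1)}>1,
\]
and the probability is zero.

By \eqref{eq:primes} and \eqref{eq:Lambda}, the expected number of ordered pairs $\lambda\ne\lambda'$ with $|t(\lambda)-t(\lambda')|<1$ is
\[
O\big(|\Lambda|^2\Pi\e^{-3}d^{-c}\big)\le|\Lambda|\,d^{1-c+o(1)}\le|\Lambda|/2.
\]
Fix parameters for which there are at most $|\Lambda|/2$ such pairs. At least half of the labels then belong to no such pair, and they give distinct elements of $F$. Now (ii) follows from \eqref{eq:Lambda}.
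\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For large $k$, let $\mathcal O_k$ be the set of $g\in\mathcal Y_c$ such that, for some $M\ge2^k$, we have $|g-g_M|<1$ on $[d,2^{M+1}d]$. This set is open.

It is also dense. Compactly supported functions are dense in $\mathcal Y_c$. If $g_0$ is one of them, then $g_0+g_M\in\mathcal O_k$ for all large $M$, while $\|g_M\|\lesssim1/\log M$. By Baire's theorem, $\bigcap_k\mathcal O_k$ is a dense $G_\delta$ set.

This set contains $g=\sum_{k\ge k_0}g_{2^k}$ for large $k_0$, because the intervals $[d,2^{M+1}d]$ belonging to different summands are disjoint. This $g$ is smooth, and $g'''(x)=O(x^{c-3})$ by Proposition \ref{prop:log}(i).

Let $g\in\bigcap_k\mathcal O_k$. For each large $k$, Proposition \ref{prop:log} gives $M_k\ge2^k$ and sets $E_k,F_k$ such that, with $H_k=2^{2^{5M_k}}$,
\[
\mathcal M\one_{E_k}\ge\frac1{H_k}\ \text{ on }F_k,\qquad\frac{|F_k|}{H_k|E_k|}\gtrsim\frac{M_k}{\log M_k}.
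\]
The last quantity is unbounded, which proves (i).

For (ii) let $\Phi(t)=t(\log\log(t+e^e))^s$ with $0\le s<1$. Then $\Phi(kH_k)\lesssim kH_kM_k^s$, and so
\[
\sum_kk\,\Phi(kH_k)\frac{|E_k|}{|F_k|}\lesssim\sum_kk^2M_k^{s-1}\log M_k<\infty.
\]
Lemma \ref{lem:transf} now supplies a single function $f$ that works for all $s<1$.
\end{proof}

\end{document}
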